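\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{other}{Theorem}
\renewcommand{\theother}{\Alph{other}}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\eps}{\varepsilon}
\newcommand{\bn}{{\mathbb B_N}}
\newcommand{\sn}{{\mathbb S_N}}
\newcommand{\cn}{\mathbb C^N}
\newcommand{\R}{\mathcal R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\usepackage{hyperref}
\begin{document}

\title[Sharp equivalence of moduli of smoothness]
{Sharp equivalence of moduli of smoothness of holomorphic functions on the unit ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jevti\'c and Pavlovi\'c proved that the $L^p$-moduli of smoothness built from
scalar rotations, unitary maps and linear contractions define the same holomorphic
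Besov-Lipschitz spaces on the unit ball of $\cn$ when $p\ge1$. We prove that the
moduli themselves are equivalent, at every scale, for every order and for all
$0<p\le\infty$, with a constant independent of $N$. For $p\ge1$ the best constant
has the order of $\log(e+\min\{p,\log(1+N/p)\})$, uniformly in $p$ and $N$.
The characterization of Besov-Lipschitz spaces is extended to $0<p,q\le\infty$.
\end{abstract}

\maketitle

\section{Introduction and main results}

We write $\bn$ for the open unit ball of $\cn$, $\sn$ for its boundary, and
$\sigma$ for the rotation invariant probability measure on $\sn$. For
$0<p\le\infty$ let $M_p(r,f)$ be the norm of $\zeta\mapsto f(r\zeta)$ in
$L^p(\sigma)$. A holomorphic function $f$ on $\bn$ belongs to the Hardy space
$H^p$ if $\|f\|_p=\sup_{r<1}M_p(r,f)$ is finite. For a linear map $A$ of $\cn$ put
\[X_Af(z)=Df(z)Az.\]
Thus $\R=X_I$ is the radial derivative.

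\emph{Convention}. Throughout, $n$ is a positive integer, $0<p\le\infty$ and
$\bar p=\min\{p,1\}$. Unless otherwise stated, the positive constants $C$, $c$
and those implicit in $\asymp$ depend only on $n$ and $\bar p$. They never depend
on $N$, and for $p\ge1$ they do not depend on $p$.

\subsection{Besov-Lipschitz spaces}
Let $0<q\le\infty$ and $0<\alpha<n$. The space $\Lambda^{p,q}_\alpha$ consists
of the holomorphic functions $f$ on $\bn$ such that
\[\delta^{n-\alpha}M_p(1-\delta,\R^nf)\in L^q_*:=L^q((0,1),d\delta/\delta).\]
As is well known, it does not depend on the choice of $n>\alpha$.

For a linear map $U$ with $\|U\|\le1$ let $\Delta_Uf=f\circ U-f$, and write
$\Delta_t$ if $U=e^{it}I$. Consider the three moduli of smoothness
\begin{align*}
\omega_n^-(\delta,f)_p&=\sup\{\|\Delta_t^nf\|_p:-\delta<t<\delta\},\\
\omega_n(\delta,f)_p&=\sup\{\|\Delta_U^nf\|_p:\|U-I\|<\delta,\ U\text{ unitary}\},\\
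\omega_n^+(\delta,f)_p&=\sup\{\|\Delta_U^nf\|_p:\|U-I\|<\delta,\ \|U\|\le1\}.
\end{align*}
The main result of Jevti\'c and Pavlovi\'c \cite[Theorems 1.2 and 1.3]{JP}
reads as follows.

\begin{other}\label{A}
Let $1\le p,q\le\infty$ and $0<\alpha<n$. Then $\Lambda^{p,q}_\alpha\subset H^p$.
If $f\in H^p$ and $\Omega(\delta)$ is any of the four functions
$\|\Delta^n_\delta f\|_p$, $\omega_n^-(\delta,f)_p$, $\omega_n(\delta,f)_p$,
$\omega_n^+(\delta,f)_p$, then $f\in\Lambda^{p,q}_\alpha$ if and only if
$\delta^{-\alpha}\Omega(\delta)\in L^q_*$.
\end{other}

\subsection{Equivalence of the moduli}
Our main result compares the moduli at each single $\delta$ and determines how
the best constant depends on $N$ and $p$. Put
\[K=1+\frac Np,\qquad \ell=\min\{p,\log K\},\qquad \kappa(N,p)=\log(e+\ell).\]
In particular $\kappa(N,p)\le\log(e+p)$ and $\kappa(N,\infty)=1$.

\begin{thm}\label{main}
If $0<p\le\infty$, $f\in H^p$ and $0<\delta<1$, then
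\begin{equation}\label{eqmain}
\omega_n^-(\delta,f)_p\le\omega_n(\delta,f)_p\le\omega_n^+(\delta,f)_p
\le C\kappa(N,p)\,\omega_n^-(\delta,f)_p .
\end{equation}
Conversely, if $\omega_n(\delta,f)_p\le\Gamma\,\omega_n^-(\delta,f)_p$ for all
polynomials $f$ on $\cn$ and all $0<\delta<1$, then $\Gamma\ge c\,\kappa(N,p)$.
\end{thm}

In the Besov-Lipschitz norms the factor $\kappa$ disappears.

\begin{thm}\label{besov}
Theorem \ref{A} holds for all $0<p,q\le\infty$. Moreover,
\[\|\delta^{-\alpha}\Omega(\delta)\|_{L^q_*}\asymp
\|\delta^{n-\alpha}M_p(1-\delta,\R^nf)\|_{L^q_*},\]
with constants depending only on $n$, $\bar p$, $q$ and $\alpha$.
\end{thm}

For $N=1$ these results are known, also when $p<1$: see Oswald \cite{Os} and
Pavlovi\'c \cite{Pa} for the Besov-Lipschitz spaces, and Kryakin and Trebels
\cite{KT} for the comparison of radial and boundary moduli. On the ball, the
unitary modulus was treated for $\alpha<2$ by Kwon, Cho and Koo \cite{KCK} and by
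Cho and Zhu \cite{CZ}. The closest earlier estimate to \eqref{eqmain} that we know
comes from \cite[(1.12) and (1.14)]{JP}, which give, for $p\ge1$,
\[\omega_n^+(\delta,f)_p\le C(n,N,p)\int_0^\delta\omega_n^-(t,f)_p\,\frac{dt}t.\]
The integral here may diverge. For arbitrary functions on a sphere, the modulus
defined by all rotations is equivalent to the $K$-functional of the Laplace-Beltrami
operator if $1<p<\infty$ \cite{DDH}, but not if $p=1$ or $p=\infty$ \cite{Di}.

Theorem \ref{main} will be deduced from the next theorem. Its case $n=1$,
$p\ge1$, with a constant depending on $N$, follows from the Ahern-Schneider
inequality between $\nabla f$ and $\R f$ (see \cite{JP} and \cite[\S6.6.3]{Ru}).

\begin{thm}\label{field}
If $0<p\le\infty$, $\|A\|\le1$ and $f$ is a polynomial, then
\begin{equation}\label{eqfield}
\|X_A^nf\|_p\le C\kappa(N,p)\|\R^nf\|_p .
\end{equation}
There are an orthogonal projection $A$ and a nonconstant polynomial $f$ such that
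$\|X_A^nf\|_p\ge c\,\kappa(N,p)\|\R^nf\|_p$.
\end{thm}

Frequencies larger than $K$ are handled by Cauchy estimates in Section 2. For the
others we pass in Section 3 to martingale transforms, in the spirit of Gundy and
Varopoulos \cite{GV}. The main step is the square function estimate of Section 4.
There we produce rare events by means of drifts, using the formula of Bou\'e and
Dupuis \cite{BD}, multiply the drifts by complex numbers, and apply the Schwarz
lemma. The logarithm comes from a dyadic chaining of Rademacher-Menshov type.
The lower bound rests on the growth of the triangular projection \cite{KP}.
Theorem \ref{field} is proved in Section 5, and Theorems \ref{main} and
\ref{besov} in Section 6.

\section{Mean growth of derivatives}

In Sections 2--5, $\|A\|\le1$, and $f$, $g$, $F$ are holomorphic polynomials. If
$p\ge1$, then $F$ may take values in a finite-dimensional normed space, whose norm
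is written $|\cdot|$. By $\|D^mF\|$ we denote the norm of $D^mF$ as a multilinear
map, and by $|D^mg|$ the Hilbert-Schmidt norm. We write $D^mF(z)w^m$ for
$D^mF(z)(w,\dots,w)$.

The point $\zeta$ is uniformly distributed on $\sn$. If $N\ge2$, then, given
$\zeta$, the point $\eta$ is uniformly distributed on the unit sphere of
$\zeta^\perp$. The letters $\gamma,\gamma',\gamma_j,\dots$ stand for standard complex
Gaussian vectors, independent of each other and of everything else. The norm
$\|\cdot\|_p$ of an expression is taken over all the random quantities in it.

The singular value decomposition and the subharmonicity of $|f|^p$ in each
variable give, for every linear map $U$,
\begin{equation}\label{contr}
M_p(r,f\circ U)\le M_p(r\|U\|,f).
\end{equation}
Integration by slices gives
\begin{equation}\label{deg}
M_p(r,F)\le r^k\|F\|_p
\end{equation}
if $r\ge1$ and $\deg F\le k$, and also if $r\le1$ and $F$ has no terms of degree
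less than $k$. For $\|U\|\le1$ and $r\le1$ both facts extend to $H^p$. We also use
two classical bounds. A Taylor coefficient of order at most $n$ of a function on
the disc or bidisc is at most $C$ times its $H^p$ norm. The radial maximal
operator of the disc has norm at most $C$ from $H^p$ to $L^p$.

\begin{lem}\label{cauchy}
For $0<\delta\le1$ and $0\le m\le n$,
\begin{equation}\label{scale}
\Big\|\sup_{0\le t\le1-\delta}|D^mg(t\zeta)(A\zeta)^m|\Big\|_p
\le C\delta^{-m}M_p(1-\delta/2,g).
\end{equation}
If $\deg g\le k$, then $\|X_Ag\|_p\le Ck\|g\|_p$.
\end{lem}

\begin{proof}
Estimate the $m$-th coefficient of
$\lambda\mapsto g((1-\delta)\zeta+\lambda\delta A\zeta/2)$, integrate in $\zeta$
and use \eqref{contr}. This gives the bound for $t=1-\delta$, and the maximal
theorem on slices gives \eqref{scale}. For the last assertion use
$g(\zeta+\lambda A\zeta/k)$, \eqref{contr} and \eqref{deg}.
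\end{proof}

In the rest of this section $r=\sqrt{1-\delta}$ and $r'=\sqrt{1-\delta/2}$.

\begin{lem}\label{mixed}
Let $N\ge2$, $0<\delta\le1$, $1\le m\le n$ and $0\le i\le m$. Then
\begin{equation}\label{eqmixed}
\delta^{m-i/2}\|D^mF(r\zeta)(\zeta^{m-i},\eta^i)\|_p\le CM_p(r',F).
\end{equation}
If $F$ is scalar and $2\le p<\infty$, the right side may be replaced by
$C(M_p^p(r',F)-M_p^p(r,F))^{1/p}$. Further, if $\zeta$ is fixed and $Q$ is a
homogeneous polynomial of degree $i$ on $\zeta^\perp$, possibly vector valued, then
\begin{equation}\label{sup}
\sup_{w\perp\zeta,\ |w|\le1}|Q(w)|\le CK^{i/2}\|Q(\eta)\|_p .
\end{equation}
\end{lem}

\begin{proof}
Put $\phi(\lambda,\mu)=F((r+\lambda\delta/16)\zeta+\mu\sqrt\delta\,\eta/2)$.
For fixed $|\lambda|=|\mu|=1$ the argument of $F$ is uniformly distributed on a
sphere of radius at most $r'$. So \eqref{eqmixed} is the coefficient bound for
$\hat\phi(m-i,i)$. For the refinement use
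$\|\phi\|_p^p\ge\|\phi\|_2^p\ge|\phi(0,0)|^p+|\hat\phi(m-i,i)|^p$.

In \eqref{sup} we may take $p<\infty$ and $|w|=1$. Multiplying the component of
$\eta$ orthogonal to $w$ by a unimodular number and using subharmonicity, we get
$\|Q(\eta)\|_p\ge|Q(w)|\,\|\langle\eta,w\rangle^i\|_p$. The event
$|\langle\eta,w\rangle|^2\ge1/(2K)$ has probability
$(1-1/(2K))^{N-2}\ge e^{-N/K}\ge e^{-p}$, and \eqref{sup} follows.
\end{proof}

For an interval $J\subset[0,1]$ define
\[T_Jg(\zeta)=\int_J(1-t)^{n-1}D^ng(t\zeta)(A\zeta)^n\,dt.\]
A beta integral on each homogeneous part shows that
\begin{equation}\label{repr}
T_{[0,1]}g(\zeta)=(n-1)!\,D^nf(\zeta)(A\zeta)^n\quad\text{if}\quad
g=\R(\R-1)\cdots(\R-n+1)f.
\end{equation}

\begin{lem}\label{ends}
If $0<\eps\le1/2$, then
\[\|T_{[0,1/2]}g\|_p+\|T_{[1-\eps,1]}g\|_p\le C(\log(e+K\eps))^{1/\bar p}\|g\|_p.\]
\end{lem}

\begin{proof}
By \eqref{scale}, $\|T_Jg\|_p\le C\|g\|_p$ whenever $J\subset[1-2\delta,1-\delta]$.
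Hence it suffices to treat $T_{[1-\eps,1]}$ with $\eps\le1/K$. Write
$A\zeta=b\zeta+w$, where $w\perp\zeta$ and $|b|,|w|\le1$. Then
$T_{[1-\eps,1]}g=\sum_i\binom ni b^{n-i}Q_i(w)$, where
\[Q_i(w)=\int_{1-\eps}^1(1-t)^{n-1}D^ng(t\zeta)(\zeta^{n-i},w^i)\,dt .\]
By Taylor's formula,
\[\frac{Q_0}{(n-1)!}=g(\zeta)-\sum_{m<n}\frac{\eps^m}{m!}D^mg((1-\eps)\zeta)\zeta^m,\]
so $\|Q_0\|_p\le C\|g\|_p$ by \eqref{scale}. Let $i\ge1$ and $N\ge2$. By
\eqref{eqmixed} and the maximal theorem, the part of $Q_i(\eta)$ coming from
$[1-2\delta,1-\delta]$ has norm at most $C\delta^{i/2}\|g\|_p$. Summing over
$\delta=2^{-j}\eps$ and using \eqref{sup}, we get
$\|Q_i(w)\|_p\le C(K\eps)^{i/2}\|g\|_p$.
\end{proof}

For $2\le p<\infty$, a linear form $b$ satisfies
$\|b(\gamma)\|_p\asymp\sqrt p\,\|b\|$. Consequently a bilinear form satisfies
\begin{equation}\label{bil}
\|b(\gamma,\gamma')\|_p\ge cp\|b\|.
\end{equation}
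We also need the Gaussian Poincar\'e inequality
$\|\phi-\E\phi\|_p\le C\sqrt p\,\|\nabla\phi\|_p$. It holds for locally Lipschitz
functions $\phi$ of a standard Gaussian vector, with an absolute constant \cite{Pi}.

\begin{lem}\label{gauss}
Let $2\le p<\infty$, and let $Q,Q_1,\dots,Q_L$ be scalar homogeneous polynomials of
degree $m$, $1\le m\le n$. Then $\sqrt p\,\|Q(\gamma)\|_2\le C\|Q(\gamma)\|_p$ and
\[\Big\|\sum_jQ_j(\gamma_j)\Big\|_p\le
C\Big(p\sum_j\|Q_j(\gamma)\|_2^2\Big)^{1/2}+C\Big(\sum_j\|Q_j(\gamma)\|_p^p\Big)^{1/p}.\]
\end{lem}

\begin{proof}
For $|\lambda|=|\mu|=1$ the variable $Q(\gamma+\lambda\gamma'+\mu\gamma'')$ has
the law of $3^{m/2}Q(\gamma)$. Its coefficients at $\lambda$ and $\lambda\mu$ are
$DQ(\gamma)\gamma'$ and $D^2Q(\gamma)(\gamma',\gamma'')$. Hence
\[\sqrt p\,\|DQ(\gamma)\|_p+p\,\big\|\,\|D^2Q(\gamma)\|\,\big\|_p\le C\|Q(\gamma)\|_p.\]
Since $\|DQ(\gamma)\|_2^2=m\|Q(\gamma)\|_2^2$, the first assertion follows. Apply
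the Poincar\'e inequality to $\phi=\sum Q_j(\gamma_j)$ and then to $|D\phi|$. This gives
\[\|\phi\|_p\le C\sqrt p\,\|D\phi\|_2+Cp\,\big\|\,\|D^2\phi\|\,\big\|_p.\]
The matrix $D^2\phi$ is block diagonal, so
$\|D^2\phi\|^p\le\sum_j\|D^2Q_j(\gamma_j)\|^p$, which proves the second assertion.
\end{proof}

\begin{lem}\label{low}
Let $2\le p\le N$, $1/K\le\delta\le1/2$ and $1\le m\le n$. Then
\begin{gather}
c\sqrt p\,M_p(r,|D^mg|)\le\|D^mg(r\zeta)\gamma^m\|_p
\le C\Big(\frac N\delta\Big)^{m/2}\big(M_p^p(r',g)-M_p^p(r,g)\big)^{1/p},\label{HS}\\
M_p(r,\|DF\|)\le C\sqrt{K/\delta}\,M_p(r',F).\label{op}
\end{gather}
If $\deg F\le k$ and $2\le k\le K$, then
\begin{equation}\label{bern}
M_p(r,\|DF\|)\le C\sqrt{Kk}\,M_p(r,F).
\end{equation}
\end{lem}

\begin{proof}
The first inequality in \eqref{HS} follows from Lemma \ref{gauss}, since
$\E|D^mg(z)\gamma^m|^2=m!\,|D^mg(z)|^2$. For the second write
$\gamma=b\zeta+b'\eta$, where the scalars $b,b'$ are independent of each other and of
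$(\zeta,\eta)$, $\|b\|_{np}\le C\sqrt p$ and $\|b'\|_{np}\le C\sqrt N$. Expand,
use Lemma \ref{mixed}, and note that
$p^{(m-i)/2}N^{i/2}\delta^{i/2-m}\le C(N/\delta)^{m/2}$ because $p\le2N\delta$.

Inequality \eqref{op} follows from \eqref{eqmixed} with $m=1$ and \eqref{sup},
since $1/\delta\le\sqrt{K/\delta}$. To get \eqref{bern}, apply \eqref{op} with
$\delta=1/k$ to a dilate of $F$ and use \eqref{deg}.
\end{proof}

\section{Tangential Brownian motion}

We refer to \cite{RY} for stochastic calculus. Let $N\ge2$ and $a=(N-1)^{-1/2}$.
Let $\Pi(z)$ be the orthogonal projection onto $z^\perp$, and let $B$ be a Brownian
motion in $\cn$ whose coordinates satisfy $\E|B^i_t|^2=t$. Consider the equation
\begin{equation}\label{sde}
dZ_t=a\Pi(Z_t)\,dB_t,\qquad t\le1 .
\end{equation}
Under $\PP_z$, where $1/2\le|z|^2\le1$, the process starts from $z$ at time $|z|^2$.
Under $\PP$ it starts at time $1/2$ from $\zeta/\sqrt2$. Time integrals begin at
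the starting time, and $(\mathcal F_t)$ is the filtration.

It\^o's formula gives $|Z_t|^2=t$. Thus the process stays where $\Pi$ is smooth, and
\eqref{sde} has a unique strong solution. Under $\PP$ its law is unitarily
invariant, so $\|F(Z_t)\|_p=M_p(\sqrt t,F)$. Also $dF(Z_t)=DF(Z_t)\,dZ_t$, and
continuous plurisubharmonic functions of $Z_t$, or of $\overline{Z_t}$, are
submartingales.

\begin{lem}\label{jensen}
Let $p<\infty$, $1/2\le t_1<\dots<t_m\le1$, and let $\Phi$ be a holomorphic
polynomial on $(\cn)^m$. Then, under $\PP$,
\[\|\Phi(t_1\zeta,\dots,t_m\zeta)\|_p\le\|\Phi(Z_{t_1},\dots,Z_{t_m})\|_p.\]
\end{lem}

\begin{proof}
Given $Z_1=\zeta$, the law of the path is invariant under the maps
$z\mapsto\langle z,\zeta\rangle\zeta+\lambda\Pi(\zeta)z$, $|\lambda|=1$. By
subharmonicity in $\lambda$, the right side is at least
$\|\Phi(w_1Z_1,\dots,w_mZ_1)\|_p$, where $w_i=\langle Z_{t_i},Z_1\rangle$.
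By unitary invariance $w=(w_i)$ is independent of $Z_1$. So the $p$-th power of
the last norm is $\E\phi(w)$, where
\[\phi(w)=\int_\sn|\Phi(w_1\zeta,\dots,w_m\zeta)|^p\,d\sigma(\zeta)\]
is plurisubharmonic. By the submartingale property, $\E\phi(w)$ does not increase if
$Z_1$ is replaced by $Z_{t_m}$ in all the $w_i$. Then $w_m$ becomes the constant
$t_m$. Next replace $Z_{t_m}$ by $Z_{t_{m-1}}$ in the remaining $w_i$, and so on.
We end with $\phi(t_1,\dots,t_m)$.
\end{proof}

This lemma suffices when $p$ is bounded.

\begin{prop}\label{smallp}
If $p\le p_0<\infty$, then $\|X_Af\|_p\le C\|\R f\|_p$, where $C$ depends only on
$\bar p$ and $p_0$.
\end{prop}

\begin{proof}
The case $N=1$ is trivial. Take $n=1$, $g=\R f$ and $J=[1/2,1-1/N]$. By
\eqref{repr} and Lemma \ref{ends} it is enough to bound $T_Jg$. Apply
Lemma \ref{jensen} to the Riemann sums $\sum_iDg(z_i)A(z_{i+1}-z_i)$, pass to the
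limit, and use the Burkholder-Davis-Gundy inequality. We get
\[\|T_Jg\|_p\le\Big\|\int_JDg(Z_t)A\,dZ_t\Big\|_p
\le C\Big\|\Big(a^2\int_J|Dg(Z_t)|^2dt\Big)^{1/2}\Big\|_p .\]
Now $|Dg(Z_t)|^2=|Dg(Z_t)\Pi(Z_t)|^2+|\R g(Z_t)|^2/t$. The first term gives the
quadratic variation of $g(Z_t)$, so it contributes at most
$C\|\sup_t|g(Z_t)|\|_p$. This is at most $C\|g\|_p$, by Doob's inequality for
$|g(Z_t)|^{p/2}$. By Doob's inequality and \eqref{eqmixed}, the second term
contributes at most $C(N\delta)^{-1/2}\|g\|_p$ on $[1-2\delta,1-\delta]$. It remains
to sum over dyadic $\delta\ge1/(2N)$.
\end{proof}

Now fix $z$ and work under $\PP_z$. A \emph{control of energy at most $\beta$} is a
progressively measurable $\cn$-valued process $u$ with $\int^1|u_t|^2dt\le\beta$
almost surely. It defines two processes starting from $z$:
\[dZ^u_t=a\Pi(Z^u_t)(dB_t+u_t\,dt),\qquad W_t^u=Z_t+a\int^t\Pi(Z_x)u_x\,dx.\]
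The first satisfies $|Z_t^u|^2=t$. The second is a complex affine function of $u$.

In our normalization the formula of Bou\'e and Dupuis \cite{BD} is as follows.

\begin{other}\label{B}
If $\phi$ is a bounded real Borel function on the path space, then
\[\log\E e^{\phi(B)}=\sup_u\E\Big[\phi\Big(B+\int^{\,\cdot} u\,dt\Big)-\int^1|u|^2dt\Big],\]
where $u$ ranges over the progressively measurable processes with
$\E\int^1|u|^2dt<\infty$.
\end{other}

\begin{lem}\label{control}
Let $\beta\ge1$.
\begin{itemize}
\item[\rm(a)] If $u$ has energy at most $\beta$, there is a probability $\mathbb Q$
under which $B+\int u$ is an $(\mathcal F_t)$-Brownian motion, so that $Z^u$ has
the law of $Z$, and
\[\|Y\|_m\le e^{\beta/m}\|Y\|_{L^{2m}(\mathbb Q)}\]
for all random variables $Y$ and all $m\ge1$.
\item[\rm(b)] If $\PP_z(Z\in E)\ge e^{-\beta}$, then $\PP_z(Z^u\in E)\ge3/4$ for
some control $u$ of energy at most $8\beta$.
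\item[\rm(c)] There is an absolute $c_0>0$ such that, if $u$ has energy at most
$\beta\le c_0N$, then $\varrho=\sup_t|Z_t^u-W_t^u|$ satisfies
$\|\varrho\|_m\le C(m+\beta)/N$ for all $m\ge2$.
\end{itemize}
\end{lem}

\begin{proof}
(a) By Girsanov's theorem we can take for $\mathbb Q$ the measure with density
$\mathcal E=\exp(-2\operatorname{Re}\int\langle u,dB\rangle-\int|u|^2dt)$. Since
$\E_z\mathcal E^{-1}\le e^{2\beta}$, the Cauchy-Schwarz inequality gives the bound.

(b) Regard $Z$ as a Borel function of $B$. The same function of $B+\int u$ is $Z^u$.
Theorem \ref{B} with $\phi=-8\beta\one_{\{Z\notin E\}}$ yields $u$ with
\[8\beta\,\PP_z(Z^u\notin E)+\E_z\int^1|u|^2dt\le2\beta.\]
Switch $u$ off when its energy reaches $8\beta$. The new control fails with
probability at most $\PP_z(Z^u\notin E)+\PP_z(\int^1|u|^2dt>8\beta)\le1/4$.

(c) We have
\[Z^u-W^u=a\int(\Pi(Z^u)-\Pi(Z))(dB+u\,dt).\]
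The Hilbert-Schmidt norm of $\Pi(Z_t^u)-\Pi(Z_t)$ is at most
$C|Z^u_t-Z_t|\le C(a\sqrt\beta+\varrho)$. It\^o's formula for the $m$-th power of
the norm and Doob's inequality give, in any dimension,
$\|\sup_t|\int^tH\,dB|\|_m\le C\sqrt m\sup_t\|\,|H_t|\,\|_m$. Therefore
\[\|\varrho\|_m\le Ca(\sqrt m+\sqrt\beta)(a\sqrt\beta+\|\varrho\|_m).\]
If $m\le c_0N$, the last term can be absorbed. If $m>c_0N$, use
$\varrho\le2+a\sqrt\beta\le3$.
\end{proof}

The proof of (a) also applies conditionally on $\mathcal F_\tau$ to the part of the
path after a stopping time $\tau$. In that case $\beta$ need only bound the energy
spent after $\tau$.

\section{A square function estimate}

In this section $\ell\ge\ell_0$, where $\ell_0$ is a sufficiently large number
depending only on $n$. Thus $p$ is finite, and both $p$ and $N/p$ are large. Fix
$\theta\in[1/2,1]$, define the integer $L$ by
\[K\ell^{-4}/2<k:=2^L\le K\ell^{-4},\]
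and put $\delta_j=\theta2^{-j}$, $t_j=1-\delta_j$ and $t_*=t_{L+1}$. Let
$\deg g\le k$, and set
\[G_j=\sqrt p\,(a^2\delta_j)^{n/2}D^ng,\qquad 1\le j\le L,\]
with the Hilbert-Schmidt norm on the values. For a path $x$ let
$G(x)=(G_j(x_{t_j}))_j$, an element of the orthogonal sum. For a set $J$ of indices,
$G(x)\one_J$ is obtained by setting the other entries to zero. Our square function is
\[s=|G(Z)|=\Big(\sum_j|G_j(Z_{t_j})|^2\Big)^{1/2}.\]
Under $\PP_z$ only the indices with $t_j\ge|z|^2$ are kept.

\begin{thm}\label{square}
Under $\PP$ we have $\|s\|_p\le C\log\ell\,\|g\|_p$.
\end{thm}

We first construct a majorant for all the error terms. Put
$F^\sharp=\sum_{m\ge1}K^{-m}\|D^mF\|$. By Taylor's formula,
\begin{equation}\label{taylor}
|F(z+w)-F(z)|\le(e^{K|w|}-1)F^\sharp(z).
\end{equation}
Let $e_m(t)=a^{2m+2}|D^{m+1}g(Z_t)(Z_t/|Z_t|,\,\cdot\,)|^2$, and define
\begin{gather*}
\mathcal N^2=p\sum_{m=0}^{n-1}\int^{t_*}(1-t)^me_m(t)\,dt,\\
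\mathcal D=\mathcal D(Z)=|g(Z_{t_*})|+g^\sharp(Z_{t_*})+\mathcal N
+\ell^2\sum_jG_j^\sharp(Z_{t_j})+s/\ell .
\end{gather*}

\begin{lem}\label{major}
Under $\PP$ we have $\|\mathcal D\|_p\le C\|g\|_p+\|s\|_p/\ell$.
\end{lem}

\begin{proof}
By \eqref{HS}, $\|G_j(Z_{t_{j+1}})\|_p\le C\|g\|_p$. Using \eqref{op} once and
\eqref{bern} $m-1$ times, we get
\[M_p(\sqrt{t_j},\|D^mG_j\|)\le C\sqrt{K/\delta_j}\,(C\sqrt{Kk})^{m-1}\|g\|_p.\]
As $\sqrt{k/K}\le\ell^{-2}$, it follows that
$\|G_j^\sharp(Z_{t_j})\|_p\le C(K\delta_j)^{-1/2}\|g\|_p$. The sum of these bounds
is at most $C\ell^{-2}\|g\|_p$. Likewise \eqref{bern} gives
$\|g^\sharp(Z_{t_*})\|_p\le C\|g\|_p$. Finally, \eqref{eqmixed} for the first
derivative of $F=D^mg$, together with \eqref{HS}, gives
$\|e_m(t)\|_{p/2}\le CN^{-1}(1-t)^{-m-2}\|g\|_p^2$. Hence
$\|\mathcal N\|_p^2\le C(pk/N)\|g\|_p^2\le C\|g\|_p^2$.
\end{proof}

Put $V(z)=(\E_z\mathcal D^{p/2})^{2/p}$ if $|z|^2\le t_*$, and $V(z)=0$ otherwise.
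Discarding an initial part of the path does not increase $\mathcal D$. So the
strong Markov property gives, for every stopping time $\tau$,
\begin{equation}\label{markov}
V(Z_\tau)^{p/2}\le\E[\mathcal D^{p/2}\mid\mathcal F_\tau].
\end{equation}

From now until the proof of Theorem \ref{square} we work under $\PP_z$ and write
$V=V(z)$. The three lemmas below are trivial unless $|z|^2\le t_L$ and $V>0$, so we
assume this. Let $u$ be a control of energy at most $\beta$, where
$1\le\beta\le16p$. Lemma \ref{control}(a) with $m=p/4$ and \eqref{markov} give
\begin{equation}\label{DV}
\|\mathcal D(Z^u)\|_8+\|V(Z^u_\tau)\|_8\le CV.
\end{equation}
By Lemma \ref{control}(c), and since $p$ is large,
\[\|e^{K\varrho}-1\|_8\le\sum_{m\ge1}\frac1{m!}\Big(\frac{C(m+\beta)}p\Big)^m
\le\frac{C\beta}p.\]
Now \eqref{taylor}, \eqref{DV} and H\"older's inequality give
\begin{gather}
\|g(W^u_{t_*})-g(Z^u_{t_*})\|_4\le C\beta V/p,\qquad
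\|G(W^u)-G(Z^u)\|_4\le C\ell^{-2}V,\label{err}\\
\|g(W^u_{t_*})\|_4\le CV,\qquad\|G(W^u)\|_4\le C\ell V.\label{crude}
\end{gather}
We shall use the Schwarz lemma in this form: if a Banach space valued holomorphic
function $\Phi$ is bounded by $M$ for $|\lambda|\le\rho$, where $\rho\ge1$, then
$\|\Phi(1)-\Phi(0)\|\le2M/\rho$.

\begin{lem}\label{L2}
We have $\|s\|_2\le CV$.
\end{lem}

\begin{proof}
Let $1\le\beta\le p$ and let $u$ have energy at most $8\beta$. By \eqref{crude},
the $L^4$-valued polynomial $\lambda\mapsto g(W_{t_*}^{\lambda u})$ is bounded by $CV$
for $|\lambda|\le\sqrt{p/\beta}$. The Schwarz lemma and \eqref{err} give
\begin{equation}\label{move}
\|g(Z^u_{t_*})-g(Z_{t_*})\|_4\le C\sqrt{\beta/p}\,V.
\end{equation}
Let $Y$ be the real or imaginary part of $g(Z_{t_*})$, and let $\mu$ be a median of $Y$.
Suppose that $\PP_z(Y\ge\mu+x)\ge e^{-\beta}$. Apply Lemma \ref{control}(b) to this
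event and to $\{Y\le\mu\}$. The two controls both succeed with probability at least
$1/2$, so \eqref{move} forces $x\le C\sqrt{\beta/p}\,V$. The same holds for $-Y$.
Hence
\[\PP_z(|Y-\mu|>C\sqrt{\beta/p}\,V)\le2e^{-\beta},\qquad1\le\beta\le p.\]
Together with $\|Y-\mu\|_4\le CV$, this yields
$p\operatorname{Var}g(Z_{t_*})\le CV^2$.

Put $y_m(t)=a^{2m}\E_z|D^mg(Z_t)|^2$. By It\^o's formula,
$y_m'=y_{m+1}-\E_ze_m\ge0$. In particular
$\int^{t_*}y_1\,dt=\operatorname{Var}g(Z_{t_*})+\int^{t_*}\E_ze_0\,dt$. For $m\ge1$
integration by parts gives
\[\int^{t_*}(t_*-t)^my_{m+1}\,dt\le m\int^{t_*}(t_*-t)^{m-1}y_m\,dt
+\int^{t_*}(1-t)^m\E_ze_m\,dt .\]
Since $y_n$ is increasing, we conclude that
\begin{align*}
\E_zs^2=p\sum_j\delta_j^ny_n(t_j)&\le Cp\int^{t_*}(t_*-t)^{n-1}y_n\,dt\\
&\le Cp\operatorname{Var}g(Z_{t_*})+C\E_z\mathcal N^2\le CV^2.\qedhere
\end{align*}
\end{proof}

When $\ell=p$, the number $L$ of scales is not bounded in terms of $\ell$. The next
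lemma deals with this case.

\begin{lem}\label{marks}
Let $\ell=p$. There is a set $\mathcal M(z)$ of at most $Cp^4$ indices, depending
measurably on $z$, such that
\[\Big\|\max_J|G(Z)\one_J|\Big\|_4\le Cp^{-1/2}V,\]
where $J$ ranges over the intervals of indices disjoint from $\mathcal M(z)$.
\end{lem}

\begin{proof}
Let $\mathcal M(z)$ be the set of $j$ at which the integer part of
$p^4V^{-2}\sum_{i\le j}\E_z|G_i(Z_{t_i})|^2$ increases. By Lemma \ref{L2} it has at
most $Cp^4$ elements. Its complement consists of at most $Cp^4$ maximal intervals
$J$, and each of them satisfies $\|G(Z)\one_J\|_2\le p^{-2}V$.

Fix such a $J$ and a control $u$ of energy at most $8\sqrt p$. Put
$\Phi(\lambda)=G(W^{\lambda u})\one_J$. If $|\lambda|=p^{-1/4}$, then $\lambda u$ has
energy at most $8$, and $\|\Phi(\lambda)\|_1\le Cp^{-2}V$ by Lemma \ref{control}(a)
and \eqref{err}. If $|\lambda|=p^{1/4}$, then $\|\Phi(\lambda)\|_1\le CpV$ by
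\eqref{crude}. The three circles theorem and \eqref{err} now give
$\|G(Z^u)\one_J\|_1\le Cp^{-1/2}V$. As $u$ was arbitrary, Lemma \ref{control}(b)
implies
\[\PP_z(|G(Z)\one_J|>Cp^{-1/2}V)\le e^{-\sqrt p}.\]
So the norm to be estimated is at most
$Cp^{-1/2}V+\|s\|_8(Cp^4e^{-\sqrt p})^{1/8}$. Since $\|s\|_8\le pV$, the lemma follows.
\end{proof}

\begin{lem}\label{chain}
If $u$ has energy at most $8p$, then $\|G(Z^u)\|_2\le CV\log\ell$.
\end{lem}

\begin{proof}
For $0\le x<1$ let $\tau(x)$ be the first time at which the energy spent by $u$
equals $8px$, or $1$ if there is no such time. Let $\tau(1)=1$. Denote by $u[x]$ the
control $u$ switched off at time $\tau(x)$. For a level $\nu\ge0$ put
$x_i=i2^{-\nu}$ and, for $0\le i<2^\nu$,
\[J_i=\{j:\tau(x_i)\le t_j<\tau(x_{i+1})\},\qquad
v_i(\lambda)=u[x_i]+\lambda(u[x_{i+1}]-u[x_i]).\]
The random intervals $J_i$ partition the set of indices and do not depend on
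$\lambda$. For $|\lambda|\le2^{\nu/2}$ the control $v_i(\lambda)$ has energy at most
$16p$. Define
\[H_\nu=\sum_iG(W^{u[x_i]})\one_{J_i}.\]
Then $H_0=G(Z)$, so $\|H_0\|_2\le CV$ by Lemma \ref{L2}.

\emph{Step 1: $\|H_\nu-H_{\nu-1}\|_2\le CV$ for $\nu\ge1$.} With the notation of
level $\nu$,
\[H_\nu-H_{\nu-1}=\sum_{i\text{ odd}}(\Phi_i(1)-\Phi_i(0)),\qquad
\Phi_i(\lambda)=G(W^{v_{i-1}(\lambda)})\one_{J_i}.\]
Let $|\lambda|\le2^{\nu/2}$, $v=v_{i-1}(\lambda)$ and $\tau=\tau(x_i)$. After time
$\tau$ the process $Z^v$ solves \eqref{sde}, and $t_j\ge\tau$ for $j\in J_i$. The
strong Markov property, Lemma \ref{L2} and \eqref{DV} give
\[\|G(Z^v)\one_{J_i}\|_2\le C\|V(Z^v_\tau)\|_2\le CV.\]
By \eqref{err}, $\|\Phi_i(\lambda)\|_2\le CV$, and the Schwarz lemma gives
$\|\Phi_i(1)-\Phi_i(0)\|_2\le C2^{-\nu/2}V$. The $2^{\nu-1}$ summands are orthogonal,
which proves the claim.

\emph{Step 2: $\|G(W^u)-H_\nu\|_2\le CV$ if $2^\nu\ge\ell^{14}$.} The paths $W^u$ and
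$W^{u[x_{i+1}]}$ agree up to time $\tau(x_{i+1})$. Hence $G(W^u)-H_\nu=\sum_iY_i$,
where
\[Y_i=\Psi_i(1)-\Psi_i(0),\qquad\Psi_i(\lambda)=G(W^{v_i(\lambda)})\one_{J_i}.\]
By \eqref{crude} and the Schwarz lemma, $\|Y_i\|_4\le C\ell2^{-\nu/2}V$, so that
$\|\max_i|Y_i|\|_4\le C\ell2^{-\nu/4}V$. Therefore any random set $\mathcal I$ with at
most $C\ell^5$ elements satisfies
\begin{equation}\label{few}
\Big\|\sum_{i\in\mathcal I}Y_i\Big\|_2\le C\ell^{7/2}2^{-\nu/4}V\le CV.
\end{equation}
If $\ell=\log K$, at most $L\le2\ell$ of the $J_i$ are nonempty, and the claim follows.

Let $\ell=p$. Choose the integer $\mu$ with $8p\le2^\mu<16p$, and put
$\tau_i=\tau(2^{-\mu}\lfloor2^\mu x_i\rfloor)$. Let $\mathcal I$ be the set of $i$ for
which $J_i$ meets $\mathcal M(Z^u_{\tau_i})$. There are at most $2^\mu$ different
stopping times $\tau_i$, and the $J_i$ are disjoint. So $\mathcal I$ has at most
$Cp^5$ elements, and \eqref{few} applies to it.

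Now let $|\lambda|^2\le2^\nu/(8p)$ and $v=v_i(\lambda)$. The control $v$ agrees with
$u$ before $\tau_i$ and spends energy at most $2$ after $\tau_i$. On the event
$\{i\notin\mathcal I\}$ the interval $J_i$ is one of those in Lemma \ref{marks} for
the starting point $Z^u_{\tau_i}$. That lemma, the conditional form of
Lemma \ref{control}(a) with $m=2$, and \eqref{DV} give
\[\|\one_{\{i\notin\mathcal I\}}G(Z^v)\one_{J_i}\|_2
\le Cp^{-1/2}\|V(Z^u_{\tau_i})\|_2\le Cp^{-1/2}V.\]
By \eqref{err} the same bound holds for $\one_{\{i\notin\mathcal I\}}\Psi_i(\lambda)$.
Since $\mathcal I$ does not depend on $\lambda$, the Schwarz lemma gives
$\|\one_{\{i\notin\mathcal I\}}Y_i\|_2\le C2^{-\nu/2}V$. Summing the squares proves
the claim.

The two steps, with the least $\nu$ such that $2^\nu\ge\ell^{14}$, give
$\|G(W^u)\|_2\le CV\log\ell$. Now use \eqref{err}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{square}]
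By Lemmas \ref{chain} and \ref{control}(b) there is $C_1=C_1(n)$ such that
\[\PP_z(s>C_1V(z)\log\ell)\le e^{-p}\quad\text{for all }z.\]
We finish with the usual good-$\lambda$ argument under $\PP$. Put
$V^*=\max_jV(Z_{t_j})$. By \eqref{markov} and Doob's inequality in $L^2$,
$\|V^*\|_p\le C\|\mathcal D\|_p$. Given $x>0$, stop at the first $t_j$ for which
$\sum_{i\le j}|G_i(Z_{t_i})|^2>x^2$. If $s>2x$, the part of $s$ formed by the
indices $i\ge j$ exceeds $x$. So the Markov property gives
\[\PP(s>2x)\le e^{-p}\,\PP(s>x)+\PP(C_1V^*\log\ell>x).\]
Since $s$ is bounded, integration against $px^{p-1}dx$ yields
$(2^{-p}-e^{-p})\|s\|_p^p\le(C_1\log\ell)^p\|V^*\|_p^p$. By Lemma \ref{major},
\[\|s\|_p\le C\log\ell\,(\|g\|_p+\|s\|_p/\ell).\]
The last term is absorbed if $\ell_0$ is large enough.
\end{proof}

\section{Derivatives along linear vector fields}

In this section we prove Theorem \ref{field}. We need Hitczenko's decoupling
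theorem \cite{Hi}.

\begin{other}\label{C}
Let $(d_j)$ be a finite sequence of scalar random variables adapted to a filtration
$(\mathcal G_j)$. Suppose that, conditionally on $\bigvee_j\mathcal G_j$, the
variables $d_j'$ are independent, and the law of $d_j'$ is the conditional law of
$d_j$ given $\mathcal G_{j-1}$. Then $\|\sum d_j\|_p\le C\|\sum d_j'\|_p$ for
$1\le p<\infty$, with an absolute constant $C$.
\end{other}

We also use smooth multipliers. Let $f=\sum f_m$ be the homogeneous expansion of
$f\in H^p$, let $\psi\in C_c^\infty(\mathbb R)$ and $0<\delta\le1$. Then
\begin{equation}\label{mult}
\Big\|\sum_m\psi(m\delta)f_m\Big\|_p\le C(\psi,\bar p)\|f\|_p
\end{equation}
(see \cite[\S7.3]{Pb}). Indeed, by slices we may take $N=1$. The kernel
$w(t)=\sum_{m\in\mathbb Z}\psi(m\delta)e^{imt}$ has degree $O(1/\delta)$, and it is
$O(\delta^{-1}(1+|t|/\delta)^{-j})$ on $[-\pi,\pi]$ for every $j$. This settles
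$p\ge1$. For $p<1$ the Hardy-Littlewood bound
$|\hat\phi(m)|\le C(m+1)^{1/p-1}\|\phi\|_p$ gives
$|w*f|^p\le C\delta^{p-1}|w|^p*|f|^p$, and we integrate.

Fix a smooth $\chi$, supported in $(-1/2,1/2)$ and equal to $1$ on $[-1/4,1/4]$. Put
$S_\delta f=\sum_m\chi(m\delta)f_m$.

\begin{proof}[Proof of Theorem \ref{field}, upper bound]
Choose $\ell_0$ so that Theorem \ref{square} holds for all orders up to $n$. If
$\ell<\ell_0$, then $p<\ell_0$ or $K<e^{\ell_0}$. In the first case Proposition
\ref{smallp} gives $\|X_Af\|_p\le C\|\R f\|_p$. In the second case this follows from
\eqref{repr} and Lemma \ref{ends} with $\eps=1/2$. Since $X_A$ commutes with $\R$,
iteration proves \eqref{eqfield}.

Let $\ell\ge\ell_0$, and keep the notation of Section 4. We claim that
\begin{equation}\label{Tbound}
\|T_{[0,1]}g\|_p\le C\log\ell\,\|g\|_p
\end{equation}
for every polynomial $g$. As $K/(2k)\le\ell^4$, Lemma \ref{ends} lets us replace
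$[0,1]$ by $J=[1/2,1-1/(2k)]$. By \eqref{deg} and \eqref{mult}, the function
$h=g-S_{1/k}g$ satisfies $M_p(1-\delta/2,h)\le Ce^{-k\delta/8}\|g\|_p$. Summing
\eqref{scale} over dyadic $\delta\ge1/(2k)$ gives $\|T_Jh\|_p\le C\|g\|_p$. So we may
assume that $\deg g\le k$.

We have
\[T_Jg(\zeta)=\int_{1/2}^1\sum_{j=1}^L\delta_j^nD^ng(t_j\zeta)(A\zeta)^n\,\frac{d\theta}\theta.\]
Fix $\theta$. Since $t_{j+1}-t_j=\delta_j/2$, Lemma \ref{jensen} and Theorem \ref{C}
bound the norm of the sum by
\[2^n\Big\|\sum_jD^ng(Z_{t_j})(AZ_{t_{j+1}}-AZ_{t_j})^n\Big\|_p
\le C\Big\|\sum_jD^ng(Z_{t_j})(A\xi_j)^n\Big\|_p .\]
Here, given $Z$, the $\xi_j$ are independent, and
$\xi_j=a\int_{t_j}^{t_{j+1}}\Pi'\,dB'$, where $\Pi'=\Pi(Z')$ and $Z'$ is the solution
of \eqref{sde} started from $Z_{t_j}$ and driven by a new Brownian motion $B'$.

With one more independent Brownian motion $B''$, add to $A\xi_j$ the vector
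\[a\int_{t_j}^{t_{j+1}}(I-A\Pi'A^*)^{1/2}\,dB''.\]
Given $Z$ and $B'$, the added vectors are jointly circularly symmetric, so by
subharmonicity the norm does not decrease. By L\'evy's characterization, the
resulting vectors have the form $a\sqrt{\delta_j/2}\,\gamma_j$. Thus it remains to
estimate $\|\sum_jQ_j(\gamma_j)\|_p$, where
\[Q_j(w)=(a^2\delta_j)^{n/2}D^ng(Z_{t_j})w^n.\]
Lemma \ref{gauss}, applied conditionally on $Z$, and \eqref{HS} bound this norm by
\[C\|s\|_p+C\Big(\sum_j\big(M_p^p(\sqrt{t_{j+1}},g)-M_p^p(\sqrt{t_j},g)\big)\Big)^{1/p}.\]
The sum telescopes, and Theorem \ref{square} proves \eqref{Tbound}.

For $m\ge1$ we have $\|\R^mf\|_p\le\|\R^{m+1}f\|_p$, by \eqref{deg} and the formula
$\R^mf(z)=\int_0^1\R^{m+1}f(tz)\,dt/t$. Hence \eqref{repr} and \eqref{Tbound}, with
$m$ in place of $n$, and polarization give
\[\|D^mf(\zeta)(A_1\zeta,\dots,A_m\zeta)\|_p\le C\log\ell\,\|\R^nf\|_p,
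\qquad1\le m\le n,\quad\|A_i\|\le1.\]
By the chain rule, $X_A^nf$ is a sum of at most $C$ such terms, in which the $A_i$ are
powers of $A$. This proves \eqref{eqfield}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{field}, lower bound]
For bounded $\ell$ take $A=I$. So let $\ell$ be large. Now put
$L=\lfloor\ell/2\rfloor$ and $d=2^L$, so that $L\le p$ and $d^2\le K\le2N/p$. Write
$z=(z',z'')\in\mathbb C^{N_1}\times\mathbb C^{N_2}$, where $|N_1-N_2|\le1$, and let
$Az=(z',0)$. Put $x=N|z'|^2/N_1$ and $y=N|z''|^2/N_2$. On $\sn$ we have
$\min\{x,y\}\le1\le\max\{x,y\}$.

For $1\le i\le L$ consider the random homogeneous polynomial
\[u_i(z')=\Big(\frac N{N_1}\Big)^{2^{i-1}}\sum_{|\mu|=2^i}
\Big(\frac{(2^i)!}{\mu!}\Big)^{1/2}\gamma_\mu\,(z')^\mu,\]
with independent standard complex Gaussian coefficients. Define $v_j(z'')$ in the
same way, with $N_2$ in place of $N_1$ and with new coefficients. At a fixed point the
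values $u_i$, $v_j$ are independent complex Gaussians with variances $x^{2^i}$,
$y^{2^j}$. For an $L\times L$ matrix $b$ put $g_b=\sum b_{ij}u_iv_j$. By
\eqref{bil}, and since a standard Gaussian vector in $\mathbb C^L$ has $L^p$ norm at
most $C\sqrt p$, we have at each point of $\sn$
\[cp\|b\|\min\{x,y\}^d\le(\E|g_b|^p)^{1/p}\le Cp\|b\|\max\{x,y\}^d.\]
For integers $m\ge1$,
\[\int_\sn x^m\,d\sigma=\prod_{i=0}^{m-1}\frac{N(N_1+i)}{N_1(N+i)}\le e^{m^2/N_1},\]
and similarly for $y$. Taking $m=\lceil dp\rceil$, we get
$\int\max\{x,y\}^{dp}d\sigma\le C^p$. Taking $m=1,2$, we see that $x$ and $y$ have
mean $1$ and variance at most $C/N$. By Chebyshev's inequality,
$\min\{x,y\}\ge1-1/d$ outside a set of measure at most $Cd^2/N\le1/2$. Therefore
\begin{equation}\label{random}
(\E\|g_b\|_{H^p}^p)^{1/p}\asymp p\|b\|.
\end{equation}

Take $b_{ij}=1/(i-j)$ for $i\ne j$, and $b_{ii}=0$. Hilbert's inequality says that
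$\|b\|\le\pi$. If $\R^nf=g_b$, then $X_A^nf=g_{b'}$, where
$b'_{ij}=(1+2^{j-i})^{-n}b_{ij}$. Moreover,
\[\|b'\|\ge\frac1L\sum_{i,j}b'_{ij}\ge\frac{2^n-1}{3^nL}\sum_{i>j}\frac1{i-j}\ge c\log L.\]
By \eqref{random}, some choice of the coefficients gives
$\|X_A^nf\|_p\ge c\log L\,\|\R^nf\|_p>0$.
\end{proof}

\section{Moduli of smoothness and Besov-Lipschitz spaces}

The following lemma is a one-variable fact (compare \cite{KT}). We include a short
proof, which shows that the constant does not depend on $N$.

\begin{lem}\label{real}
If $f\in H^p$ and $0<\delta<1$, then
\[\|f-S_\delta f\|_p+\delta^n\|\R^nS_\delta f\|_p\le C\|\Delta_{i\delta}^nf\|_p
\le C\omega_n^-(\delta,f)_p,\]
where $\Delta_{i\delta}f(z)=f(e^{-\delta}z)-f(z)$.
\end{lem}

\begin{proof}
If $h\in H^p$ has no terms of degree less than $1/(4\delta)$, then
$M_p(e^{-\delta},h)\le e^{-1/4}\|h\|_p$, whence
$\|h\|_p\le C\|\Delta_{i\delta}h\|_p$. Applying this $n$ times and using
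\eqref{mult}, we get $\|f-S_\delta f\|_p\le C\|\Delta_{i\delta}^nf\|_p$. The bound for
$\delta^n\R^nS_\delta f$ is \eqref{mult} for the function $\Delta_{i\delta}^nf$ and
$\psi(x)=\chi(x)x^n(e^{-x}-1)^{-n}$.

For real $t$, dividing the step into equal parts gives
\begin{equation}\label{doubling}
\|\Delta_t^nf\|_p\le(1+|t|/\delta)^{n/\bar p}\omega_n^-(\delta,f)_p .
\end{equation}
For $r<1$ the function $w\mapsto\log M_p(r,\Delta_w^nf)$ is subharmonic and bounded
above in a neighbourhood of the closed upper half-plane. Estimate its value at
$i\delta$ by the Poisson integral, use \eqref{doubling}, and let $r\to1$.
\end{proof}

\begin{lem}\label{poly}
Let $0<\delta\le1/2$ and $\|U-I\|<\delta$. Then $U=e^A$ with $\|A\|\le2\delta$, and
every polynomial $P$ of degree at most $1/\delta$ satisfies
$\|\Delta_U^nP\|_p\le C\|X_A^nP\|_p$.
\end{lem}

\begin{proof}
Define $A$ by the logarithmic series. On polynomials of degree at most $1/\delta$
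we have
\[\Delta_U=e^{X_A}-I=\Big(\sum_{m\ge0}\frac{X_A^m}{(m+1)!}\Big)X_A.\]
By Lemma \ref{cauchy}, $X_A$ has norm at most $C$ on this space. Hence so does the
series.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first two inequalities in \eqref{eqmain} are clear. Let $\|U\|\le1$ and
$\|U-I\|<\delta$. By \eqref{contr},
$\|\Delta_U^n(f-S_\delta f)\|_p\le C\|f-S_\delta f\|_p$. If $\delta>1/2$, then
$S_\delta f$ is constant. Otherwise Lemma \ref{poly} and Theorem \ref{field} give
\[\|\Delta_U^nS_\delta f\|_p\le C\kappa(N,p)\,\delta^n\|\R^nS_\delta f\|_p.\]
Lemma \ref{real} completes the proof of \eqref{eqmain}.

For the converse take $A$ and $f$ from the second part of Theorem \ref{field}. The
map $U=e^{i\delta A}$ is unitary and $\|U-I\|<\delta$. As $\delta\to0$,
\[\delta^{-n}\|\Delta_U^nf\|_p\to\|X_A^nf\|_p,\qquad
\delta^{-n}\omega_n^-(\delta,f)_p\to\|\R^nf\|_p.\]
Hence $\Gamma\ge c\,\kappa(N,p)$.
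\end{proof}

\begin{proof}[Proof of Theorem \ref{besov}]
Here the constants may also depend on $q$ and $\alpha$. As in \cite{JP}, we use a
dyadic decomposition. For $j\ge1$ put
\[P_j=S_{2^{-j}}f-S_{2^{1-j}}f,\qquad b_j=2^{-jn}M_p(\exp(-2^{-j}),\R^nf).\]
Then $f=f(0)+\sum_jP_j$. By \eqref{mult} with
$\psi(x)=(\chi(x)-\chi(2x))x^{-n}e^x$, we have $\|P_j\|_p\le Cb_j$. By the monotonicity
of the means, the $l^q$ norm of $(2^{j\alpha}b_j)$ is at most
$C\|\delta^{n-\alpha}M_p(1-\delta,\R^nf)\|_{L^q_*}$. If this is finite, then
$\sum b_j^{\bar p}<\infty$, so $f\in H^p$. Lemmas \ref{poly} and \ref{cauchy} for
$j\le i$, and \eqref{contr} for $j>i$, give
\[\big(2^{i\alpha}\omega_n^+(2^{-i},f)_p\big)^{\bar p}\le C\sum_j
\big(2^{-|i-j|\min\{\alpha,n-\alpha\}}\,2^{j\alpha}b_j\big)^{\bar p},\qquad i\ge0.\]
Convolution with an exponentially decaying sequence is bounded on $l^{q/\bar p}$.
This proves the upper bound for $\Omega=\omega_n^+$, and hence for all four choices
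of $\Omega$.

In the other direction, Lemma \ref{real} and \eqref{scale}, applied to
$f-S_\delta f$ with $A=I$, give
$\delta^nM_p(1-\delta,\R^nf)\le C\omega_n^-(\delta,f)_p$. It remains to bound the norm
for $\Omega=\omega_n^-$ by the norm for $\Omega(\delta)=\|\Delta_\delta^nf\|_p$. This is
trivial for $q=\infty$. For $q<\infty$ use the classical identity
\[\Delta_h^n=\sum_{j=1}^n(-1)^j\binom nj
\big((I+\Delta_{jh})\Delta_{jt}^n-\Delta_{h+jt}^n\big).\]
Taking norms and averaging over $0<t<\delta$, we obtain
\[\omega_n^-(\delta,f)_p^q\le\frac C\delta\int_0^{(n+1)\delta}\|\Delta_t^nf\|_p^q\,dt .\]
Integrate this against $\delta^{-\alpha q-1}d\delta$ over $(0,1/(n+1))$ and change the
order of integration. The remaining values of $\delta$ are covered by
\eqref{doubling}.
\end{proof}

\section{Remarks}

Let $\Gamma_n(N,p)$ be the best constant in the inequality
$\omega_n^+\le\Gamma\,\omega_n^-$. By Theorem \ref{main},
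\[\sup_N\Gamma_n(N,p)\asymp\log(e+p)\quad(1\le p<\infty),\qquad
\sup_{p\ge1}\Gamma_n(N,p)\asymp\log\log(N+e^e),\]
while $\Gamma_n(N,p)\asymp1$ for $p\ge N$, including $p=\infty$. Thus, for $p\ge1$, the
constant is bounded in each of the variables $N$ and $p$ separately, but not
jointly. We have not determined how it depends on $n$, or how it behaves as $p\to0$.

Since \eqref{eqmain} holds at each $\delta$, the three moduli define the same space
for any size condition that passes to smaller functions and to constant multiples.
Examples are $O(\phi(\delta))$ and $o(\phi(\delta))$ for an arbitrary positive function
$\phi$, with no Dini or monotonicity assumption. The proof also shows that the single
radial difference $\|\Delta_{i\delta}^nf\|_p$ may replace $\omega_n^-(\delta,f)_p$ on
the right of \eqref{eqmain}.

\end{document}
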